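\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Stable letters of Baumslag--Solitar groups]{Stable letters and
  automorphisms of Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the presentations of $\Aut(BS(p,q))$ and
  $\Out(BS(p,q))$ when $q=pn$ with $p,|n|>1$. They are due to Collins
  and Levin, and Clay later derived them from a deformation space of
  trees. Our proof takes place in the standard Bass--Serre tree.
  Shortening the image of the stable letter gives the generators, and
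  ping-pong shows that the evident relations suffice.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the Baumslag--Solitar group
\begin{equation}\label{eq:bs}
  BS(p,q)=\la x,t \mid tx^pt^{-1}=x^q\ra, \qquad |q|\geq p>1.
\end{equation}
If $p$ properly divides $q$, then the elements $t^{-k}x^pt^k$ commute
with one another, and multiplying $t$ by any of them defines an
automorphism fixing $x$. These automorphisms are the reason that
$\Out(BS(p,q))$ fails to be finitely generated.

The automorphism group was determined by Collins \cite{C78} for
coprime $p$ and $q$, by Collins and Levin \cite{CL83} when $p$
properly divides $q$, and by Gilbert, Howie, Metaftsis and Raptis
\cite{GHMR00} in the remaining cases. Clay \cite[Theorem~4.4]{C09}
gave a geometric proof of the Collins--Levin theorem and supplied a
relation missing from its statement. He constructs an invariant tree
in a deformation space and computes its vertex stabilizers. This
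rests on Forester's deformation theorem \cite{F02}, the
contractibility of deformation spaces \cite{C05,GL07}, and the
Clay--Forester moves between reduced trees \cite{CF09}. Andrew,
Hughes and Valiunas \cite{AHV26} have recently extended Clay's method
to commensurating HNN extensions of $\Z^m$.

The purpose of this note is to prove the theorem, in the form stated
by Clay, using only the Bass--Serre tree of \eqref{eq:bs}
(Theorem~\ref{th:presentations}). Nothing is assumed beyond the
textbook facts listed in Section~\ref{ssc:def}. Infinite generation
follows along the way (Theorem~\ref{th:nfg}).

One reduces at once to automorphisms that fix $x$, and these are
determined by the image $w$ of $t$. The key observation is that $w$
can be made cyclically reduced by a conjugation \emph{within the
  subgroup $\la x^p,w\ra$} (Lemma~\ref{lm:key}). Such a conjugation is
realized by the automorphisms mentioned above. If $w$ is cyclically
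reduced and has length greater than one, then some $x^iw$ is not
cyclically reduced, and we can shorten again. Run backwards, the same
two moves play ping-pong between the $w$ that are cyclically reduced
and those that are not. This gives the relations.

Length reduction goes back to Nielsen and ping-pong to Klein. The
automorphisms and the elements $t^{-k}x^pt^k$ that we use are those of
\cite{CL83,C09}; see also \cite{L07}. The ellipticity argument in
Lemma~\ref{lm:x} is standard \cite[\S2]{L07}, and
Lemma~\ref{lm:rigid} is a rigidity statement of the kind found in
\cite{GHMR00,P99}. We know the algebraic proof of Collins and Levin
only through the account in \cite{C09}, so individual steps below may
have counterparts there.

\section{The Bass--Serre tree of $BS(p,q)$}

Throughout, $G=BS(p,q)$ with $q=pn$ and $p,|n|>1$. We put $b=x^p$, so
that $tbt^{-1}=b^n$. Automorphisms are composed from right to left,
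and $c_g(h)=ghg^{-1}$.

\subsection{Definitions}\label{ssc:def}

We use two standard facts. The first is the description of the tree
of an HNN extension \cite[I.5]{S80}. The element $x$ has infinite
order, and $G$ acts without inversions on a tree $T$, transitively on
the vertices, with a vertex $v$ whose stabilizer is $\la x\ra$. The
neighbors of $v$ form two $\la x\ra$--orbits, those of $t^{-1}v$ and
of $tv$. Their stabilizers in $\la x\ra$ are $\la x^p\ra$ and
$\la x^q\ra$ respectively.

A \emph{branch} is a component of $T-\{v\}$. For $g\notin\la x\ra$,
let $H(g)$ be the branch containing $gv$, so that
$H(x^igx^j)=x^iH(g)$. Call the branches $x^iH(t^{-1})$
\emph{negative} and the branches $x^iH(t)$ \emph{positive}. Then
\begin{equation}\label{eq:stab}
  \operatorname{Stab}_{\la x\ra}(H)=
  \begin{cases}
    \la b\ra & \text{if $H$ is negative,}\\
    \la b^n\ra & \text{if $H$ is positive.}
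  \end{cases}
\end{equation}
In particular, a branch is negative if and only if $b$ preserves it.

The second fact is the classification of isometries
\cite[I.6.4]{S80}. An element $g$ that fixes no vertex is
\emph{hyperbolic}: it translates a unique line $T_g$, its axis, by a
distance $l(g)>0$. The segment $[v,gv]$ then runs from $v$ to the
nearest point of $T_g$, follows $T_g$ for the distance $l(g)$, and
leaves it to reach $gv$. Writing $|g|=d(v,gv)$, we get
$|g|=l(g)+2d(v,T_g)$. A hyperbolic element $g$ is \emph{cyclically
  reduced} if it satisfies the equivalent conditions
\[
  v\in T_g, \qquad |g|=l(g), \qquad H(g)\neq H(g^{-1}).
\]
In that case $g^{-1}H(g^{-1})\subseteq H(g^{-1})$. For example, every
element $x^itx^j$ is cyclically reduced.

\begin{lemma}\label{lm:push}
  Let $M$ be a nonempty subtree of $T$ contained in a branch $H$. If
  $gM=M$ and $gv\neq v$, then $g(T-H)\subseteq H$.
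\end{lemma}

\begin{proof}
  If $u\notin H$, then the shortest path from $u$ to $M$ contains $v$.
  Hence the shortest path from $gu$ to $M$ contains $gv$. It cannot
  also contain $v$, because $v$ and $gv$ are distinct points at the
  same distance from $M$. Thus $gu\in H$.
\end{proof}

\subsection{Twists}\label{ssc:twists}

Let $b_k=t^{-k}bt^k$ for $k\geq0$. Since $b_{k+1}^n=b_k$, the union
$A=\bigcup_k\la b_k\ra$ is an abelian subgroup of $G$. It is
normalized by $t$, with $tat^{-1}=a^n$ for $a\in A$. Hence
$\la b,t\ra=A\la t\ra$.

For $a\in A$, the following assignments respect the relation of $G$:
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
  \iota\colon & x\mapsto x^{-1} & \psi\colon & x\mapsto x &
  \tau_a\colon & x\mapsto x\\
  & t\mapsto t & & t\mapsto xt & & t\mapsto at.
\end{array}
\]
Clearly $\iota$ and $\psi$ are automorphisms. As $at$ and $t$ act in
the same way on $A$, the map $\tau_a$ fixes every $b_k$. Therefore
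$\tau_a\tau_{a'}=\tau_{aa'}$, and $\tau_a$ is an automorphism as well.
Put $\phi_k=\tau_{b_k}$ for $k\geq1$. Every $\tau_a$ is a power of
some $\phi_k$, and evaluating on $x$ and $t$ gives
\begin{equation}\label{eq:rel}
  \phi_1^n=\psi^p,\quad \phi_{k+1}^n=\phi_k,\quad \iota^2=1,\quad
  \iota\psi\iota=\psi^{-1},\quad \iota\phi_k\iota=\phi_k^{-1}.
\end{equation}

\begin{lemma}\label{lm:x}\leavevmode
  \begin{enumerate}
  \item If $gxg^{-1}=x^r$, then $g\in\la x\ra$ and $r=1$.
  \item Every automorphism sends $x$ to a conjugate of $x$ or of
    $x^{-1}$.
  \item We have $\psi^i=c_g$ if and only if $i=mp(n-1)$ and
    $g=x^{-mp}$ for some $m\in\Z$. In particular, $G$ has trivial
    center.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The element $x$ fixes $g^{-1}v$. By \eqref{eq:stab} it
  preserves no branch, so $g^{-1}v=v$.

  (2) Let $\alpha\in\Aut(G)$. If $\alpha(x)$ were hyperbolic, the
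  conjugate elements $\alpha(x)^p$ and $\alpha(x)^q$ would have
  different translation lengths. So $\alpha(x)$ fixes a vertex and is
  conjugate to some $x^r$. Likewise $\alpha^{-1}(x)$ is conjugate to
  some $x^s$. Then $x$ is conjugate to $x^{rs}$, and $rs=1$ by (1).

  (3) By (1) we may assume $g=x^{-j}$. The equation $\psi^i=c_g$ then
  reads $tx^jt^{-1}=x^{i+j}$. This forces $x^j$ to fix $t^{-1}v$, so
  $j=mp$, and for such $j$ it holds exactly when $i+j=mq$. Taking
  $i=0$ gives the last assertion.
\end{proof}

\section{Shortening the stable letter}

Let $S\subseteq\Aut(G)$ be the subgroup of automorphisms that fix $x$.
In the three lemmas of this section, $\alpha\in S$ and $w=\alpha(t)$.
Thus $x$ and $w$ generate $G$, and $wbw^{-1}=b^n$.

\begin{lemma}\label{lm:w}
  The element $w$ is hyperbolic, $b$ fixes a point of $T_w$, and the
  branch $H(w^{-1})$ is negative.
\end{lemma}

\begin{proof}
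  The exponent sum in $t$ is a surjection $G\to\Z$ that vanishes on
  all vertex stabilizers. It cannot vanish on both $x$ and $w$, so $w$
  is hyperbolic. Since $wbw^{-1}$ fixes $v$, the element $b$ fixes
  $w^{-1}v$, and hence all of $[v,w^{-1}v]$. This segment meets both
  $T_w$ and $H(w^{-1})$.
\end{proof}

\begin{lemma}\label{lm:key}
  For some $a\in A$, the element $\alpha\tau_a(t)$ is a cyclically
  reduced conjugate of $w$.
\end{lemma}

\begin{proof}
  Let $B=\la b,w\ra=\alpha(A)\la w\ra$ and $M=\bigcup_{g\in B}gT_w$.
  Each of the generators $b,w$ carries $T_w$ to a line that meets
  $T_w$, so $M$ is connected. Thus $M$ is a $B$--invariant subtree.

  We claim that $v\in M$. If not, $M$ lies in a branch $H$, which is
  preserved by $b$ and is therefore negative. Write
  \[
    t=x^{i_0}g_1x^{i_1}\cdots g_mx^{i_m}, \qquad g_s\in B,
  \]
  with $m$ minimal. Then $m\geq1$, no $g_s$ lies in $\la x\ra$, and
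  $x^{i_s}\notin\la b\ra$ for $0<s<m$. By Lemma~\ref{lm:push}, each
  $g_s$ maps $T-H$ into $H$. By \eqref{eq:stab}, each $x^{i_s}$ with
  $0<s<m$ maps $H$ into $T-H$. Applying the factors to $v$ from right
  to left, we find that $tv\in x^{i_0}H$. But $tv$ lies in a positive
  branch. This proves the claim.

  Hence $v\in\alpha(h)T_w$ for some $h\in A$, which says that
  $\alpha(hth^{-1})$ is cyclically reduced. Since
  $hth^{-1}=h^{1-n}t$, we can take $a=h^{1-n}$.
\end{proof}

\begin{lemma}\label{lm:rigid}
  If $x^iw$ is cyclically reduced for every $i\in\Z$, then
  $w\in\la x\ra t\la x\ra$.
\end{lemma}

\begin{proof}
  The hypothesis says that $x^iH(w)\neq H(w^{-1})$ for all $i$. As
  $H(w^{-1})$ is negative, $H(w)$ is positive.

  Since $\alpha(x)=x$, the formula $f(gv)=\alpha(g)v$ defines an
  $\alpha$--equivariant bijection of the vertex set of $T$. It sends
  the neighbor $x^it^{\pm1}v$ of $v$ to the vertex $x^iw^{\pm1}v$, at
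  distance $|w|$ from $v$. The branch $H(w^{\pm1})$ has the same sign
  as $H(t^{\pm1})$, so by \eqref{eq:stab} distinct neighbors of $v$
  are sent into distinct branches.

  By equivariance, if $u_0,\dots,u_m$ is an edge path without
  backtracking, then the segments $[f(u_{s-1}),f(u_s)]$ have length
  $|w|$ and concatenate without backtracking. So $f$ multiplies all
  distances by $|w|$. As $f$ is onto, $|w|=1$. Since $H(w)$ is
  positive, $wv=x^itv$ for some $i$.
\end{proof}

\begin{proposition}\label{prop:gen}
  The group $S$ is generated by $c_x$, $\psi$ and the $\phi_k$.
\end{proposition}

\begin{proof}
  Let $S'$ be the subgroup they generate. In a given left coset of
  $S'$ in $S$, choose $\alpha$ with $|\alpha(t)|$ minimal, and let
  $w=\alpha(t)$. With $a$ as in Lemma~\ref{lm:key}, we have
  $|w|\leq|\alpha\tau_a(t)|=l(w)$, so $w$ is cyclically reduced. The
  same reasoning applies to $\alpha\psi^i(t)=x^iw$ for every $i$,
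  because $|x^iw|=|w|$. By Lemma~\ref{lm:rigid}, $w=x^itx^j$ for some
  $i,j$. Thus $\alpha=\psi^{i+j}c_x^{-j}\in S'$, and $S'$ is the only
  coset.
\end{proof}

\section{Computation of $\Out(BS(p,q))$}

\subsection{Relations among the twists}

The next lemma shows that the two kinds of twist play ping-pong.

\begin{lemma}\label{lm:pingpong}
  Let $\alpha\in S$.
  \begin{enumerate}
  \item If $\alpha(t)$ is cyclically reduced and $a\in A-\la b\ra$,
    then $\alpha\tau_a(t)$ is not cyclically reduced.
  \item If $\alpha(t)$ is not cyclically reduced and $p\nmid i$, then
    $\alpha\psi^i(t)$ is cyclically reduced.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $w=\alpha(t)$, and let $H$ be the negative branch $H(w^{-1})$.

  (1) Let $g=\alpha(a)$, so that $\alpha\tau_a(t)=gw$ and
  $g\notin\la b\ra$. Choose $k\geq1$ with $a\in\la b_k\ra$. Then $g$
  fixes the vertex $w^{-k}v\in H$. If $g$ also fixed $v$, it would
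  preserve $H$, contrary to \eqref{eq:stab}. So Lemma~\ref{lm:push}
  applies to $g^{\pm1}$ with $M=\{w^{-k}v\}$. As neither $wv$ nor $v$
  lies in $H$, we obtain
  \[
    gwv\in H \qquad\text{and}\qquad
    w^{-1}g^{-1}v\in w^{-1}H\subseteq H.
  \]
  Thus $H(gw)=H((gw)^{-1})$.

  (2) Here $H(w)=H$, so $H(x^iw)=x^iH\neq H=H((x^iw)^{-1})$ by
  \eqref{eq:stab}.
\end{proof}

Consider the abstract group
\[
  Q=\la\psi,\phi_1,\phi_2,\ldots \mid \psi^{p(n-1)}=1,\
  \phi_1^n=\psi^p,\ \phi_{k+1}^n=\phi_k\ (k\geq1)\ra.
\]
The generators $\phi_k$ with the relations $\phi_{k+1}^n=\phi_k$
present $\Z[1/|n|]$, where $\phi_k$ corresponds to $n^{1-k}$. Adding
the redundant relation $\phi_1^{n(n-1)}=1$, we see that
\begin{equation}\label{eq:Q}
  Q=\Z_{|p(n-1)|}*_{\Z_{|n-1|}}\bigl(\Z[1/|n|]\big/|n(n-1)|\Z\bigr),
\end{equation}
where $\psi^p=\phi_1^n$ generates the amalgamated subgroup. By
\eqref{eq:rel} and Lemma~\ref{lm:x}(3), there is a natural
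homomorphism $Q\to\Out(G)$.

\begin{proposition}\label{prop:out}
  The homomorphism $Q\to\Out(G)$ is injective, and
  $\Out(G)=Q\rtimes\Z_2$, where $\Z_2$ is generated by the class of
  $\iota$.
\end{proposition}

\begin{proof}
  For $a=b_k^j$, let $\tau_a$ also denote the element $\phi_k^j$ of
  $Q$, which depends only on $a$. Write an element of the kernel as
  \[
    \psi^{i_0}\tau_{a_1}\psi^{i_1}\cdots\tau_{a_m}\psi^{i_m}
  \]
  with $m$ minimal. Since $\tau_b=\psi^p$ in $Q$, no $a_s$ lies in
  $\la b\ra$, and $p\nmid i_s$ for $0<s<m$. The corresponding
  automorphism is inner and fixes $x$, so it equals some $c_x^j$ by
  Lemma~\ref{lm:x}(1).

  Suppose $m\geq1$. Then the automorphism
  \[
    \theta=\tau_{a_1}\psi^{i_1}\cdots\psi^{i_{m-1}}\tau_{a_m}
    =\psi^{-i_0}c_x^j\psi^{-i_m}
  \]
  sends $t$ into $\la x\ra t\la x\ra$, so $\theta(t)$ is cyclically
  reduced. On the other hand, start from the identity and multiply on
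  the right by $\tau_{a_1},\psi^{i_1},\dots,\tau_{a_m}$ in turn. The
  two parts of Lemma~\ref{lm:pingpong} apply alternately and show that
  $\theta(t)$ is not cyclically reduced. This contradiction gives
  $m=0$. Now $p(n-1)$ divides $i_0$ by Lemma~\ref{lm:x}(3), so our
  element is trivial in $Q$.

  By Lemma~\ref{lm:x}(2) and Proposition~\ref{prop:gen}, the group
  $\Out(G)$ is generated by $Q$ and the class of $\iota$. By
  \eqref{eq:rel}, this class normalizes $Q$ and has trivial square. It
  does not lie in $Q$, because $x^{-1}$ is not conjugate to $x$ by
  Lemma~\ref{lm:x}(1).
\end{proof}

\subsection{Infinite generation}

Killing $\psi$ maps $Q$ onto $\Z[1/|n|]/n\Z$. This is an infinite
abelian torsion group, so $Q$ is not finitely generated. As $Q$ has
index two in $\Out(G)$, we obtain the following.

\begin{theorem}[\cite{CL83,C09}]\label{th:nfg}
  For $q=pn$ with $p,|n|>1$, neither $\Out(BS(p,q))$ nor
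  $\Aut(BS(p,q))$ is finitely generated.
\end{theorem}

\subsection{Presentations}

It remains to put back the inner automorphisms.

\begin{theorem}[\cite{CL83,C09}]\label{th:presentations}
  Suppose that $q=pn$ with $p,|n|>1$. Then $\Aut(BS(p,q))$ has a
  presentation with generators $c_x,c_t,\psi,\iota,\phi_k$ and the
  relations below, where $k$ ranges over the positive integers:
  \[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{l@{\qquad}l@{\qquad}l}
    c_tc_x^pc_t^{-1}=c_x^q & &\\
    \iota c_x\iota=c_x^{-1} & \psi c_x\psi^{-1}=c_x &
    \phi_kc_x\phi_k^{-1}=c_x\\
    \iota c_t\iota=c_t & \psi c_t\psi^{-1}=c_xc_t &
    \phi_kc_t\phi_k^{-1}=c_t^{-k}c_x^pc_t^{k+1}\\
    \iota^2=1 & \iota\psi\iota=\psi^{-1} &
    \iota\phi_k\iota=\phi_k^{-1}\\
    \psi^{p(n-1)}=c_x^{-p} & \phi_1^n=\psi^p & \phi_{k+1}^n=\phi_k.
  \end{array}
  \]
  Moreover, the classes of $\psi$, the $\phi_k$ and $\iota$ generate
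  \[
    \Out(BS(p,q))\cong
    \Bigl(\Z_{|p(n-1)|}*_{\Z_{|n-1|}}
    \bigl(\Z[1/|n|]\big/|n(n-1)|\Z\bigr)\Bigr)\rtimes\Z_2.
  \]
\end{theorem}

\begin{proof}
  The statement about $\Out(G)$ is Proposition~\ref{prop:out} together
  with \eqref{eq:Q}.

  Let $\Gamma$ be the group with the displayed presentation. The
  relations hold in $\Aut(G)$ by \eqref{eq:bs}, \eqref{eq:rel},
  Lemma~\ref{lm:x}(3) and the identity
  $\alpha c_g\alpha^{-1}=c_{\alpha(g)}$. So there is a natural
  homomorphism $\pi\colon\Gamma\to\Aut(G)$.

  The first row gives a homomorphism $\kappa\colon G\to\Gamma$ with
  $\kappa(x)=c_x$ and $\kappa(t)=c_t$. For
  $\gamma\in\{\iota,\psi,\phi_k\}$, the next two rows say that
  $\gamma\kappa(g)\gamma^{-1}=\kappa(\gamma(g))$ for $g=x,t$, and
  hence for all $g\in G$. As $\gamma(G)=G$, the subgroup $N=\kappa(G)$
  is normal in $\Gamma$. Since $\pi\kappa(g)=c_g$ and $G$ has trivial
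  center, $\pi$ maps $N$ isomorphically onto $\Inn(G)$.

  Setting $c_x=c_t=1$ leaves the last two rows, which then present
  $Q\rtimes\Z_2$. By Proposition~\ref{prop:out}, the induced map
  $\Gamma/N\to\Out(G)$ is an isomorphism. Therefore $\pi$ is an
  isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHV26}
{\sc N.~Andrew, S.~Hughes, and M.~Valiunas}, {\em Outer automorphisms
  of HNN extensions of abelian groups}, preprint (2026),
arXiv:2610.28750.

\bibitem{C05}
{\sc M.~Clay}, {\em Contractibility of deformation spaces of
  $G$--trees}, Algebr. Geom. Topol., 5 (2005), pp.~1481--1503.

\bibitem{C09}
{\sc M.~Clay}, {\em Deformation spaces of $G$--trees and automorphisms
  of Baumslag--Solitar groups}, Groups Geom. Dyn., 3 (2009),
pp.~39--69; arXiv:math/0702582.

\bibitem{CF09}
{\sc M.~Clay and M.~Forester}, {\em Whitehead moves for $G$--trees},
Bull. Lond. Math. Soc., 41 (2009), pp.~205--212.

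\bibitem{C78}
{\sc D.~J. Collins}, {\em The automorphism towers of some one-relator
  groups}, Proc. London Math. Soc. (3), 36 (1978), pp.~480--493.

\bibitem{CL83}
{\sc D.~J. Collins and F.~Levin}, {\em Automorphisms and Hopficity of
  certain Baumslag--Solitar groups}, Arch. Math. (Basel), 40 (1983),
pp.~385--400.

\bibitem{F02}
{\sc M.~Forester}, {\em Deformation and rigidity of simplicial group
  actions on trees}, Geom. Topol., 6 (2002), pp.~219--267.

\bibitem{GHMR00}
{\sc N.~D. Gilbert, J.~Howie, V.~Metaftsis, and E.~Raptis}, {\em Tree
  actions of automorphism groups}, J. Group Theory, 3 (2000),
pp.~213--223.

\bibitem{GL07}
{\sc V.~Guirardel and G.~Levitt}, {\em Deformation spaces of trees},
Groups Geom. Dyn., 1 (2007), pp.~135--181.

\bibitem{L07}
{\sc G.~Levitt}, {\em On the automorphism group of generalized
  Baumslag--Solitar groups}, Geom. Topol., 11 (2007), pp.~473--515.

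\bibitem{P99}
{\sc M.~R. Pettet}, {\em The automorphism group of a graph product of
  groups}, Comm. Algebra, 27 (1999), pp.~4691--4708.

\bibitem{S80}
{\sc J.-P. Serre}, {\em Trees}, Springer-Verlag, Berlin, 1980.

\end{thebibliography}

\end{document}
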